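\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\sdr}{\mathrm{sdr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{On Two-Way Collaborative Beamforming without Channel Reciprocity: The Exact Rate Region and the Sharp Relaxation Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two source nodes that communicate in both directions through $K$ single-antenna amplify-and-forward relays. Zeng, Zhang, and Cui showed that, for reciprocal channels, closed-form beamformers generate the convex hull of the achievable rate pairs. For non-reciprocal channels with individual power constraints, they obtained approximate solutions by semi-definite relaxation (SDR) and randomization. This paper removes the reciprocity assumption. First, for general channels and any combination of sum and individual power constraints, every Pareto-optimal beamformer is the closed-form optimal beamformer of a virtual one-way network. This describes the rate region without time-sharing, lets each relay compute its weight from its own channels and five broadcast numbers, and gives a polynomial-time algorithm for testing a target. Second, we determine the worst-case loss of SDR. A deterministic choice of phases retains a fraction $8/\pi^2$ of both relaxed signal-to-noise ratios simultaneously, and no larger constant is valid for all $K$. The relaxed rate region thus exceeds the true one by at most $\frac12\log_2(\pi^2/8)\approx0.1515$ bit in each direction, which is sharp even with time-sharing. The previous general guarantee on the ratio was of order $1/\log K$.
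\end{abstract}

\section{Introduction}\label{sec:intro}
Amplify-and-forward relays with one antenna each can act as a distributed array by choosing their complex gains jointly. For one-way traffic, the optimal gains are known under a sum-power constraint \cite{HN} and under individual-power constraints \cite{JJ}. With analog network coding \cite{ANC}, the same relays serve two directions at once. One beamformer then controls two signal-to-noise ratios (SNRs), and the object of interest is a rate region.

Several works have studied this region. Vaze and Heath \cite{VH} derived stationarity conditions for the sum-power problem, with global channel knowledge at the relays. Zeng, Zhang, and Cui \cite{ZZC} proved that, for reciprocal channels, the weighted sum inverse-SNR minimization (WSISMin) problems suffice to construct the convex hull of the region, and they solved these problems in closed form. Reciprocal networks with adjustable source powers were treated in \cite{SD,JS}. For non-reciprocal channels, the design in \cite{ZZC} is centralized and uses semi-definite relaxation (SDR). The relaxation is exact under a sum-power constraint. Under individual-power constraints it is followed by a randomization step, for which \cite{ZZC} gives no guarantee.

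The best guarantee we know of for such problems is that of Wu \emph{et al.} \cite{WLSM,WSPM}. With $M$ receivers and $J$ power constraints, Gaussian randomization attains a fraction $\Omega(1/(M\log J))$ of the relaxed SNR, which here is $\Omega(1/\log K)$. Constant ratios are known for maximizing a single positive semi-definite form over unimodular vectors \cite{ZH,BOV}. Their proofs bound an expectation and do not control two SNRs at the same time.

Our work goes beyond these results in two respects. First, Theorem~\ref{thm:region} extends the main theorem of \cite{ZZC} to non-reciprocal channels, and from the convex hull to every Pareto-optimal point. Second, Theorem~\ref{thm:gap} shows that the worst-case SNR ratio of SDR is exactly $8/\pi^2$, a loss of $0.91$ dB. Theorem~\ref{thm:region} combines the one-way solution of \cite{JJ} with a separation argument, in the spirit of the parametrization of interference channels in \cite{JLD}. Theorem~\ref{thm:gap} rests on a rounding rule that, to our knowledge, is new.

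Section~\ref{sec:model} sets up the model. Section~\ref{sec:general} characterizes the rate region, and Section~\ref{sec:sdr} determines the relaxation gap. Section~\ref{sec:concl} concludes, and the longer proofs are in the appendices.

\emph{Notations}: Vectors and matrices are bold. We write $(\cdot)^*$, $(\cdot)^T$, $(\cdot)^H$ for conjugate, transpose, and Hermitian transpose, $j=\sqrt{-1}$, $a^+=\max(a,0)$, and $\bar\mu=1-\mu$. The phase of $a$ is $\angle a$, with $\angle0=0$. The index $k\in\{1,2\}$ refers to a source node and $i\in\{1,\dots,K\}$ to a relay.

\section{System Model}\label{sec:model}
We use the model of \cite{ZZC}. Source S$k$ has transmit power $P_{Sk}$ and noise variance $\sigma_{Sk}^2$. Its channel to relay $i$ is $h_{k,i}$, and the channel back is $h^r_{k,i}$. Relay $i$ has noise variance $\sigma_i^2$ and multiplies its received signal by $w_i$. All powers and variances are positive and all channel coefficients are nonzero. The channels are \emph{reciprocal} if $h^r_{k,i}=h_{k,i}$ for all $k,i$.

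After self-interference cancellation, the SNR and the rate at S$k$ are
\begin{equation}
\SNR_k(\w)=\frac{|\f_k^T\w|^2}{N_k(\w)},\qquad R_k(\w)=\tfrac12\log_2\big(1+\SNR_k(\w)\big),
\end{equation}
where
\[
f_{1,i}=\sqrt{P_{S2}}\,h_{2,i}h^r_{1,i},\quad f_{2,i}=\sqrt{P_{S1}}\,h_{1,i}h^r_{2,i},\quad
N_k(\w)=\sigma_{Sk}^2+\sum_iA_{k,i}|w_i|^2,
\]
and $A_{k,i}=\sigma_i^2|h^r_{k,i}|^2$. With $D_i=P_{S1}|h_{1,i}|^2+P_{S2}|h_{2,i}|^2+\sigma_i^2$, the feasible set is
\begin{equation}
\Omega=\Big\{\w:\ D_i|w_i|^2\le p_i\ \text{for all }i,\ \ \sum_iD_i|w_i|^2\le P_R\Big\}.
\end{equation}
The individual-power case is $P_R>\sum_ip_i$, and the sum-power case is $\min_ip_i>P_R$. We write $\bar x_i=\sqrt{p_i/D_i}$.

\begin{definition}
The SNR region and the rate region are
\[
\mathcal G=\bigcup_{\w\in\Omega}\{(\gamma_1,\gamma_2):0\le\gamma_k\le\SNR_k(\w)\},\qquad
\mathcal R=\bigcup_{\w\in\Omega}\{(r_1,r_2):r_k\le R_k(\w)\}.
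\]
The time-sharing region $\mathcal O$ is the convex hull of $\mathcal R$. A vector $\w\in\Omega$ is \emph{Pareto-optimal} if no vector in $\Omega$ increases one SNR without decreasing the other.
\end{definition}

By compactness, every feasible vector is dominated by a Pareto-optimal one.

\section{General Channel Case}\label{sec:general}
\subsection{Characterizing the Achievable Rate Region}
For $\mu\in[0,1]$, let
\[
Q_\mu(\w)=\mu N_1(\w)+\bar\mu N_2(\w)=\sigma_\mu^2+\sum_iM_i|w_i|^2,
\]
where $\sigma_\mu^2=\mu\sigma_{S1}^2+\bar\mu\sigma_{S2}^2$ and $M_i=\mu A_{1,i}+\bar\mu A_{2,i}$. For $\g\ne\mathbf0$, the \emph{virtual one-way problem} is
\begin{equation}\label{eq:virtual}
\max_{\w\in\Omega}\ |\g^T\w|^2/Q_\mu(\w).
\end{equation}
The next proposition merges the one-way solutions of \cite{HN,JJ} into the form we need.

\begin{proposition}\label{pp:oneway}
Problem \eqref{eq:virtual} has exactly one solution $\w=\w(\g,\mu)$ with $\g^T\w>0$. All other solutions differ from it by a common phase. It is given by
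\begin{equation}\label{eq:closed}
w_i=\frac{\xi g_i^*}{\max\{M_i+\nu D_i,\ \xi|g_i|/\bar x_i\}},
\end{equation}
where $\xi=Q_\mu(\w)/\g^T\w$ and $0\le\nu\le\sigma_\mu^2/P_R$. In the individual-power case, $\nu=0$ and $\xi$ is the unique root of
\begin{equation}\label{eq:xi}
\sum_i\bar x_i\,(\xi|g_i|-M_i\bar x_i)^+=\sigma_\mu^2 .
\end{equation}
In the sum-power case, $\nu=\sigma_\mu^2/P_R$ and $\xi$ is fixed by $\sum_iD_i|w_i|^2=P_R$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:oneway}.
\end{IEEEproof}

\begin{thm}\label{thm:region}
Every Pareto-optimal beamformer equals $\w(\g,\mu)$ for some $\mu\in[0,1]$ and some nonzero $\g=\alpha_1\f_1+\alpha_2\f_2$ with $\alpha_1,\alpha_2\in\mathbb C$. Consequently,
\begin{equation}\label{eq:region}
\mathcal R=\bigcup_{\mu,\g}\big\{(r_1,r_2):r_k\le R_k(\w(\g,\mu))\big\}.
\end{equation}
If the channels are reciprocal, the Pareto-optimal beamformers are exactly the solutions of the WSISMin problems $\min_{\w\in\Omega}\,\mu/\SNR_1+\bar\mu/\SNR_2$, $0\le\mu\le1$.
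\end{thm}
\begin{IEEEproof}
Let $\w^\circ$ be Pareto-optimal, with SNRs $\gamma_1,\gamma_2$. If $\gamma_2=0$, then $\w^\circ$ maximizes $\SNR_1$, so we take $\mu=1$ and a suitable phase rotation of $\f_1$ for $\g$. The case $\gamma_1=0$ is symmetric.

Assume $\gamma_1,\gamma_2>0$, and choose unimodular $\epsilon_k$ with $\epsilon_k\f_k^T\w^\circ>0$. The functions
\[
\Phi_k(\w)=\Re(\epsilon_k\f_k^T\w)-\sqrt{\gamma_kN_k(\w)}
\]
are concave and vanish at $\w^\circ$. No $\w\in\Omega$ makes both positive, since it would improve both SNRs. Hence the convex set $\{(a_1,a_2):a_k\le\Phi_k(\w)\text{ for some }\w\in\Omega\}$ misses the open positive quadrant. By separation, there are $\beta_1,\beta_2\ge0$, not both zero, with $\beta_1\Phi_1+\beta_2\Phi_2\le0$ on $\Omega$.

Scale the $\beta_k$ so that the numbers $\mu_k=\beta_k\sqrt{\gamma_k/N_k(\w^\circ)}$ sum to one, and put $\mu=\mu_1$ and $\alpha_k=\beta_k\epsilon_k$. By the Cauchy--Schwarz inequality, every $\w\in\Omega$ satisfies
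\[
\Re(\g^T\w)\le\sum_k\mu_k\sqrt{N_k(\w^\circ)N_k(\w)}\le\sqrt{Q_\mu(\w^\circ)Q_\mu(\w)} .
\]
Moreover, $\g^T\w^\circ=Q_\mu(\w^\circ)>0$, so equality holds at $\w^\circ$. As $\Omega$ is invariant under phase rotation, $\w^\circ=\w(\g,\mu)$. For later use we record that, in this representation,
\begin{equation}\label{eq:alpha}
\xi=1,\qquad |\alpha_k|\le\sqrt{N_k(\w^\circ)/\gamma_k}.
\end{equation}
Equation \eqref{eq:region} follows because each $\w(\g,\mu)$ is feasible.

For reciprocal channels, $\f_1$, $\f_2$, and $\g$ are proportional. Problem \eqref{eq:virtual} then minimizes $\mu P_{S2}/\SNR_1+\bar\mu P_{S1}/\SNR_2$, and normalizing the weights gives precisely the WSISMin family. Conversely, a vector that dominates a WSISMin solution solves the same problem. By uniqueness it has the same SNRs, so the solution is Pareto-optimal.
\end{IEEEproof}

The last assertion shows that the Pareto points missed by WSISMin, which \cite{ZZC} discards by taking a convex hull, do not exist.

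\emph{Partially distributed implementation}: We may absorb $\xi$ into $\alpha_1,\alpha_2$ and rotate the beamformer so that $\alpha_1\ge0$. The control center then broadcasts the five real numbers $\alpha_1$, $\Re\alpha_2$, $\operatorname{Im}\alpha_2$, $\mu$, $\nu$, and relay $i$ evaluates \eqref{eq:closed} from its own channels. The $K$ complex weights broadcast in \cite{ZZC} for non-reciprocal channels are therefore not needed.

\subsection{Computing the Achievable Rate Region}
Since the number of parameters does not depend on $K$, the non-convex design problem can be solved globally.

\begin{proposition}\label{pp:poly}
Let the data $f_{k,i},A_{k,i},D_i,p_i,P_R,\sigma_{Sk}^2$, the targets $\gamma_1,\gamma_2>0$, and $\varepsilon\in(0,1)$ have rational real and imaginary parts. In time polynomial in their total bit length, one can either find $\w\in\Omega$ with $\SNR_k(\w)\ge(1-\varepsilon)\gamma_k$ for $k=1,2$, or correctly conclude that $(\gamma_1,\gamma_2)\notin\mathcal G$.
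\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:poly}.
\end{IEEEproof}

In particular, the dependence on the accuracy is polynomial in $\log(1/\varepsilon)$. The algorithm is of theoretical interest only. In practice one would search over the phase of $\f_2^T\w/\f_1^T\w$ and solve a convex problem for each phase, as is done for multicast beamforming in \cite{LL}.

\section{Semi-definite Relaxation for Non-reciprocal Channels}\label{sec:sdr}
The relaxation in \cite{ZZC} replaces $\w\w^H$ by a matrix $\X\succeq0$. Let $\mathcal G_\sdr$ be the set of pairs $\gamma_1,\gamma_2\ge0$ for which some $\X\succeq0$ satisfies
\begin{equation}\label{eq:sdr}
\f_k^T\X\f_k^*\ge\gamma_k\Big(\sigma_{Sk}^2+\sum_iA_{k,i}X_{ii}\Big),\qquad D_iX_{ii}\le p_i,\qquad\sum_iD_iX_{ii}\le P_R
\end{equation}
for all $k,i$, and let $\mathcal R_\sdr$ be the corresponding rate region. Throughout this section,
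\[
\rho=8/\pi^2,\qquad\delta=\tfrac12\log_2(\pi^2/8).
\]

\subsection{Rank-one Solution Based on Equal Losses}
The powers and the forwarded noise depend only on the moduli $|w_i|$. We therefore keep $|w_i|=x_i:=\sqrt{X_{ii}}$ and choose only the phases. Let
\[
T_k=\sqrt{\f_k^T\X\f_k^*},\qquad U_k=\sum_i|f_{k,i}|x_i\ \ge T_k .
\]
Here $U_k$ is the amplitude that S$k$ receives if all relays align their phases for it. If $T_1$ or $T_2$ is zero, we align the phases for the other source. Otherwise S$k$ can afford to lose $U_k-\sqrt\rho\,T_k>0$, and each relay splits its phase mismatch so that both sources lose the same fraction of what they can afford.

For $s,t\ge0$, define the loss
\begin{equation}\label{eq:loss}
\ell(\psi;s,t)=\frac{2st\sin^2(\psi/2)}{s+t+2\sqrt{st}\,|\cos(\psi/2)|},
\end{equation}
with $\ell=0$ if $s=t=0$.

\noindent\underline{Algorithm 1:}
\begin{enumerate}
\item Set $\lambda_k=1/(U_k-\sqrt\rho\,T_k)$, $s_i=\lambda_1|f_{1,i}|x_i$, $t_i=\lambda_2|f_{2,i}|x_i$, and $\phi_i=\angle f_{2,i}-\angle f_{1,i}$.
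\item Choose $\theta$ to minimize $L(\theta)=\sum_i\ell(\theta+\phi_i;s_i,t_i)$.
\item Reduce $\theta+\phi_i$ modulo $2\pi$ to $\psi_i\in(-\pi,\pi]$, and set
\[
\chi_i=2\angle\big(\sqrt{s_i}+\sqrt{t_i}\,e^{j\psi_i/2}\big),\qquad w_i=x_ie^{-j(\angle f_{1,i}+\chi_i)} .
\]
\end{enumerate}

The analysis averages over $\theta$, as in Cauchy's formula for the perimeter of a convex set. The averaging density has to be adapted to $\X$.

\begin{lemma}\label{lma:avg}
For $0\le c\le1$, the function
\[
\omega_c(\theta)=1+\Big(\frac{3c}2-\frac{c^2}6\Big)\cos\theta+\frac{5c^2}{12}\cos2\theta
\]
is non-negative, and for all $s,t\ge0$ and all real $\phi$,
\begin{equation}\label{eq:avg}
\frac1{2\pi}\int_{-\pi}^{\pi}\big[s+t-2\ell(\theta+\phi;s,t)\big]\omega_c(\theta)\,d\theta\ \ge\ \sqrt\rho\,\sqrt{s^2+t^2+2stc\cos\phi}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:avg}.
\end{IEEEproof}

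\begin{proposition}\label{pp:round}
For any $\f_1,\f_2\in\mathbb C^K$ and $\X\succeq0$, the vector $\w$ constructed above satisfies $|w_i|^2=X_{ii}$ for all $i$ and
\[
|\f_k^T\w|^2\ge\frac8{\pi^2}\,\f_k^T\X\f_k^*,\qquad k=1,2 .
\]
\end{proposition}
\begin{IEEEproof}
We may assume $T_1,T_2>0$ and ignore relays with $s_i=t_i=0$. Let $z_i=\sqrt{s_i}+\sqrt{t_i}e^{j\psi_i/2}$. Then $|z_i|^2$ is the denominator in \eqref{eq:loss}, and
\[
\sin\frac{\chi_i}2=\frac{\sqrt{t_i}\sin(\psi_i/2)}{|z_i|},\qquad
\sin\frac{\psi_i-\chi_i}2=\frac{\sqrt{s_i}\sin(\psi_i/2)}{|z_i|}.
\]
Hence $s_i(1-\cos\chi_i)=t_i(1-\cos(\psi_i-\chi_i))=\ell(\psi_i;s_i,t_i)$. Summing over $i$ gives
\[
\Re(\f_1^T\w)=U_1-\frac{L(\theta)}{\lambda_1},\qquad\Re(e^{j\theta}\f_2^T\w)=U_2-\frac{L(\theta)}{\lambda_2}.
\]
Both required bounds therefore follow from the single inequality $\min L\le1$, which we now prove.

Choose vectors $\mathbf v_i$ with $X_{il}=\mathbf v_i^T\mathbf v_l^*$, so that $\|\mathbf v_i\|=x_i$. The vectors $\mathbf e_k=T_k^{-1}\sum_if_{k,i}\mathbf v_i$ have unit norm. Write $\mathbf e_2^H\mathbf e_1=ce^{j\theta_0}$ with $0\le c\le1$. By the Cauchy--Schwarz inequality,
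\begin{align*}
\lambda_1T_1+\lambda_2T_2&=\sum_i\big(\lambda_1f_{1,i}^*\mathbf e_1+\lambda_2f_{2,i}^*\mathbf e_2\big)^H\mathbf v_i\\
&\le\sum_i\sqrt{s_i^2+t_i^2+2s_it_ic\cos(\phi_i+\theta_0)} .
\end{align*}
Apply Lemma~\ref{lma:avg} with $\phi=\phi_i+\theta_0$ and sum over $i$. Since $\omega_c/2\pi$ is a probability density,
\[
\lambda_1U_1+\lambda_2U_2-2\min L\ \ge\ \sqrt\rho\,(\lambda_1T_1+\lambda_2T_2)=\lambda_1U_1+\lambda_2U_2-2 .
\]
Thus $\min L\le1$.
\end{IEEEproof}

\subsection{The Worst-case Gap}
Let $\rho_K$ be the largest constant such that $\rho_K\mathcal G_\sdr\subseteq\mathcal G$ for all networks with $K$ relays.

\begin{thm}\label{thm:gap}
For every network,
\begin{equation}\label{eq:sandwich}
\frac8{\pi^2}\,\mathcal G_\sdr\subseteq\mathcal G\subseteq\mathcal G_\sdr,\qquad
\mathcal R_\sdr-(\delta,\delta)\subseteq\mathcal R\subseteq\mathcal R_\sdr .
\end{equation}
Moreover, $\rho_1=\rho_2=1$, and for $K\ge3$,
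\begin{equation}\label{eq:rhoK}
\frac8{\pi^2}\le\rho_K\le\frac2{K^2\sin^2(\pi/2K)} .
\end{equation}
In particular, SDR is not always tight once $K\ge3$, and $\inf_K\rho_K=8/\pi^2$. The constant $\delta$ cannot be decreased, even if $\mathcal R$ is replaced by $\mathcal O$ in the left inclusion.
\end{thm}
\begin{IEEEproof}
Taking $\X=\w\w^H$ gives the right inclusions. If $\X$ satisfies \eqref{eq:sdr}, the vector of Proposition~\ref{pp:round} lies in $\Omega$ and has $\SNR_k\ge\rho\gamma_k$. Together with $1+\rho\gamma\ge\rho(1+\gamma)$, this proves \eqref{eq:sandwich}.

The case $K=1$ is trivial. For $K=2$, fix the diagonal of $\X$. Then $X_{12}$ ranges over a disk, and the two quantities $\f_k^T\X\f_k^*$ are real affine functions of $X_{12}$. Some direction in the plane decreases neither. Moving $X_{12}$ in that direction to the boundary gives a matrix of rank at most one, so $\rho_2=1$.

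For the upper bounds, consider the individual-power network with
\[
h_{1,i}=h_{2,i}=h^r_{1,i}=1,\quad h^r_{2,i}=e^{j2\pi i/K},\quad P_{Sk}=P,\quad\sigma_{Sk}^2=1,\quad\sigma_i^2=\sigma^2,\quad p_i=D_i .
\]
Here $\f_1^T\f_2^*=0$. The matrix $\X=(\f_1^*\f_1^T+\f_2^*\f_2^T)/(2P)$ has unit diagonal, and it shows that $(\gamma,\gamma)\in\mathcal G_\sdr$ for
\[
\gamma=\frac{PK^2}{2(1+K\sigma^2)} .
\]
On the other hand, with $B=1/\sin(\pi/2K)$, every $\w\in\Omega$ satisfies
\begin{equation}\label{eq:polygon}
|\f_1^T\w|+|\f_2^T\w|=\max_\theta\big|(\f_1+e^{j\theta}\f_2)^T\w\big|\le2\sqrt P\max_\theta\sum_i\Big|\cos\Big(\frac\theta2+\frac{\pi i}K\Big)\Big|\le2\sqrt PB .
\end{equation}
For the last step, reduce the angles modulo $\pi$ to $[-\pi/2,\pi/2)$. They form a progression with step $\pi/K$, so their cosines sum to $B\cos m$, where $m$ is the midpoint.

Since $N_k\ge1$, we get $\min_k\SNR_k\le PB^2$. Letting $\sigma\to0$ gives $\rho_K\le2B^2/K^2$. This bound equals $8/9$ at $K=3$ and decreases to $8/\pi^2$.

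Finally, \eqref{eq:polygon} gives $(1+\SNR_1)(1+\SNR_2)\le1+4PB^2+P^2B^4\le(2+PB^2)^2$. Hence $r_1+r_2\le\log_2(2+PB^2)$ on $\mathcal R$, and so on $\mathcal O$. The region $\mathcal R_\sdr$ contains a point with sum-rate $\log_2(1+\gamma)$. The difference tends to $2\delta$ as $\sigma\to0$, $P\to\infty$, and then $K\to\infty$.
\end{IEEEproof}

Proposition~\ref{pp:round} and \eqref{eq:polygon} involve only two linear forms and the moduli $|w_i|$. The sharp ratio $8/\pi^2$ therefore also holds for two-user multicast beamforming under per-antenna or constant-modulus constraints.

\section{Conclusion}\label{sec:concl}
In this paper, we characterized the rate region of two-way collaborative beamforming without assuming channel reciprocity. All Pareto-optimal beamformers have a closed form with five global parameters, and a target can be tested to any accuracy in polynomial time. We also showed that the worst-case SNR ratio of SDR is exactly $8/\pi^2$, and that a deterministic rounding rule guarantees it. For a fixed $K\ge3$, the bounds \eqref{eq:rhoK} differ by $O(K^{-2})$. We expect the upper bound to be the exact value of $\rho_K$, but we have not proved this.

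\section{Appendices}
\subsection{Proof of Proposition \ref{pp:oneway}}\label{app:oneway}
Let $\Gamma>0$ be the maximum of $\Re(\g^T\w)/\sqrt{Q_\mu(\w)}$ over $\Omega$. The solutions of \eqref{eq:virtual} with $\g^T\w>0$ are the maximizers of $\Re(\g^T\w)-\Gamma\sqrt{Q_\mu(\w)}$. This function is strictly concave because $\sigma_\mu^2>0$ and all $M_i>0$, so it has a unique maximizer $\w^\circ$.

Put $\xi=\sqrt{Q_\mu(\w^\circ)}/\Gamma=Q_\mu(\w^\circ)/\g^T\w^\circ$. At $\w^\circ$, the gradient of the above function is a positive multiple of the gradient of the concave function $2\xi\Re(\g^T\w)-\sum_iM_i|w_i|^2$. Thus $\w^\circ$ also maximizes the latter over $\Omega$. By Slater's condition, the sum-power constraint has a multiplier $\nu\ge0$, which is zero if that constraint is slack. Each $w_i^\circ$ then maximizes
\[
2\xi\Re(g_iw_i)-(M_i+\nu D_i)|w_i|^2\quad\text{over }|w_i|\le\bar x_i,
\]
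which gives \eqref{eq:closed}. By the definition of $\xi$ and complementary slackness,
\begin{equation}\label{eq:balance}
\sigma_\mu^2=\sum_i\big(\xi|g_i||w_i^\circ|-M_i|w_i^\circ|^2\big)\ge\nu\sum_iD_i|w_i^\circ|^2=\nu P_R .
\end{equation}
In the individual-power case, $\nu=0$ and the first equality in \eqref{eq:balance} is \eqref{eq:xi}, whose left side is strictly increasing wherever it is positive. In the sum-power case no individual constraint is active, so \eqref{eq:balance} holds with equality. Then $\nu=\sigma_\mu^2/P_R>0$ and the sum-power constraint is active.\hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pp:poly}}\label{app:poly}
We use the following result \cite[Ch.~13]{BPR}. For rational polynomials in a fixed number of real variables, one can list all realizable sign patterns, each with an algebraic sample point, in time polynomial in the number, degree, and coefficient length of the polynomials.

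Regard $\mathbf z=(\alpha_1,\alpha_2,\mu,\nu)$ as a point of $\mathbb R^6$. With $\xi=1$, equation \eqref{eq:closed} reads
\[
w_i(\mathbf z)=g_i^*Z_i^{-1/2},\qquad Z_i=\max\big\{(M_i+\nu D_i)^2,\ D_i|g_i|^2/p_i\big\}.
\]
If $(\gamma_1,\gamma_2)\in\mathcal G$, some Pareto-optimal vector $\w(\mathbf z^\circ)$ meets both targets. By \eqref{eq:alpha} and Proposition~\ref{pp:oneway}, $\mathbf z^\circ$ lies in a computable box $\mathcal Z$ of polynomial bit length, on which $0\le\mu\le1$ and $\nu\ge0$. On this box, $4^{-\Lambda}\le Z_i\le4^\Lambda$ for a polynomially bounded integer $\Lambda$.

For $4^{n-1}\le Z\le4^n$, write $Z^{-1/2}=2^{-n}(1-y)^{-1/2}$ with $y=1-Z/4^n\in[0,3/4]$. The binomial series has coefficients in $(0,1]$. Truncating it at degree $m$ gives a polynomial with values between $(1-\eta)Z^{-1/2}$ and $Z^{-1/2}$, where $\eta=4(3/4)^{m+1}$. Choose a polynomially bounded $m$ such that $\eta\le1$ and
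\[
\eta\sum_i|f_{k,i}|\bar x_i\le\tfrac\varepsilon2\sqrt{\gamma_k}\,\sigma_{Sk},\qquad k=1,2 .
\]
Let $\tilde\w(\mathbf z)$ be the resulting piecewise polynomial approximation of $\w(\mathbf z)$. Since $|\tilde w_i|\le|w_i|$, the vector $\tilde\w(\mathbf z^\circ)$ is feasible and forwards no more noise than $\w(\mathbf z^\circ)$. Its SNRs are at least $(1-\varepsilon/2)^2\gamma_k\ge(1-\varepsilon)\gamma_k$.

The polynomial piece that applies at $\mathbf z$ is determined by the signs of $O(K\Lambda)$ quadratic polynomials. List their realizable sign patterns. For each pattern, the conditions $\mathbf z\in\mathcal Z$, $\tilde\w(\mathbf z)\in\Omega$, and $\SNR_k(\tilde\w(\mathbf z))\ge(1-\varepsilon)\gamma_k$ form a polynomial-size system of inequalities in six variables. Apply the cited result to each system. A solution gives the required vector, with algebraic entries. If no system has a solution, then $(\gamma_1,\gamma_2)\notin\mathcal G$.\hfill$\blacksquare$

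\subsection{Proof of Lemma \ref{lma:avg}}\label{app:avg}
\emph{Step 1: Positivity.} Put $\kappa_1=3c/2-c^2/6$ and $\kappa_2=5c^2/12$. For $c>0$, $\omega_c$ is a quadratic in $\cos\theta$ with positive leading coefficient and discriminant
\[
\kappa_1^2-8\kappa_2(1-\kappa_2)=c^2\Big[\Big(\frac32-\frac c6\Big)^2+\frac{25c^2}{18}-\frac{10}3\Big].
\]
The bracket is convex in $c$ and equals $-13/12$ at $c=0$ and $-1/6$ at $c=1$. Hence $\omega_c\ge0$.

\emph{Step 2: Reduction to an algebraic inequality.} By homogeneity, assume $s+t=1$. Put
\[
q=2\sqrt{st}\in[0,1],\qquad u=1-q,\qquad v=\cos\phi,\qquad\tau=cv .
\]
For $0\le x\le\pi/2$, let $C=\cos x$ and $G=C(1-C)/(1+C)$. Then
\[
2\ell(2x;s,t)=q^2\,\frac{1-C^2}{1+qC}=q^2\Big[1-C+uG+\frac{u^2CG}{1+qC}\Big]\le q^2H,
\]
where $H=1-C+uG+u^2CG$. Since $\ell$ is even and $2\pi$-periodic in its first argument, $\pi/2$ times the left side of \eqref{eq:avg} equals
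\[
\frac\pi2-\int_0^{\pi/2}2\ell(2x;s,t)\big[1+\kappa_1v\cos2x+\kappa_2(2v^2-1)\cos4x\big]dx .
\]
The bracket is $\frac12[\omega_c(2x-\phi)+\omega_c(2x+\phi)]\ge0$, so replacing $2\ell$ by $q^2H$ gives a lower bound.

We have $G=2-C-2/(1+C)$ and $CG=C-C^2-G$. The integrals over $[0,\pi/2]$ of the products that occur are
\[
\begin{array}{c|ccc}
 &1&\cos2x&\cos4x\\\hline
C&1&1/3&-1/15\\
C^2&\pi/4&\pi/8&0\\
1/(1+C)&1&3-\pi&19/3-2\pi
\end{array}
\]
and they give
\begin{align*}
a&:=\int H\,dx=\Big(\frac\pi2-1\Big)+(\pi-3)u+\Big(4-\frac{5\pi}4\Big)u^2,\\
b&:=-\frac32\int H\cos2x\,dx=\frac12+\Big(\frac{19}2-3\pi\Big)u+\Big(\frac{51\pi}{16}-10\Big)u^2,\\
d&:=15\int H\cos4x\,dx=(1-u)\big(1+(60\pi-188)u\big).
\end{align*}
It therefore suffices to prove
\begin{equation}\label{eq:goal}
F+q^2W\ge\sqrt{2-q^2+q^2\tau},
\end{equation}
where
\[
F=\frac\pi2-q^2a,\qquad W=b\tau+\frac{c^2}{36}\big[d(1-2v^2)-4bv\big].
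\]

\emph{Step 3: Bounds on the coefficients.} Expanding gives
\[
F=1+u-\Big(9-\frac{11\pi}4\Big)u^2+\Big(11-\frac{7\pi}2\Big)u^3-\Big(4-\frac{5\pi}4\Big)u^4 .
\]
To five decimals, the three constants in parentheses are $0.36062$, $0.00443$, and $0.07301$. The coefficients of $u$ and $u^2$ in $2b$ are $0.15044$ and $0.02765$, and $60\pi-188=0.49556$. Hence, for $0\le u\le1$,
\begin{equation}\label{eq:bounds}
1+u-\frac{3u^2}8-\frac{u^3}{16}\le F\le1+u-\frac{u^2}3,\qquad1\le2b\le1+\frac u6+\frac{u^2}{36},\qquad q\le d\le1 .
\end{equation}
Squaring the lower bound on $F$, and multiplying the upper bounds on $F$ and $2b$, we obtain
\begin{equation}\label{eq:delta}
\Delta:=F^2-(2-q^2)\ge\frac{5u^2}4-\frac{7u^3}8=\frac{u^2(3+7q)}8,\qquad2Fb-1\le\frac{7u}6 .
\end{equation}
If $q=0$, then \eqref{eq:goal} reads $\pi/2\ge\sqrt2$. Assume from now on that $q>0$.

\emph{Step 4: The case $v\le0$.} We claim that $d(1-2v^2)+4b|v|\ge2b|v|$. This is clear if $2v^2\le1$. Otherwise $d\le2b$ shows that the left side is at least $2b\big(1+2|v|(1-|v|)\big)\ge2b$.

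Put $z=-\tau\in[0,1]$ and $\zeta=z-z^2/18\in[0,z]$. Since $c^2|v|\ge z^2$, the claim gives $W\ge-b\zeta$. Also $z\ge\zeta+\zeta^2/18$, and $F-q^2b\zeta>0$ because $F\ge1>b$. By \eqref{eq:bounds} and \eqref{eq:delta},
\begin{align*}
(F-q^2b\zeta)^2-(2-q^2-q^2z)&\ge\Delta-q^2(2Fb-1)\zeta+q^2\Big(q^2b^2+\frac1{18}\Big)\zeta^2\\
&\ge\frac{u^2(3+7q)}8-\frac76q^2u\zeta+q^2\Big(\frac{q^2}4+\frac1{18}\Big)\zeta^2 .
\end{align*}
The discriminant of this quadratic in $\zeta$ is
\[
-\frac{q^2u^2}{72}\big(63q^3-71q^2+14q+6\big)=-\frac{q^2u^2}{72}\big[q(63q^2-77q+26)+6(1-q)^2\big].
\]
It is non-positive because $77^2<4\cdot63\cdot26$. This proves \eqref{eq:goal} for $v\le0$.

\emph{Step 5: The case $v\ge0$.} Now $0\le\tau\le1$. Using $b\ge1/2$, $d-2v\ge-v^2/d$, and $2d+1/d\le3/q$, we get
\[
W=b\tau\Big(1-\frac c9\Big)+\frac{c^2}{36}d(1-2v^2)\ge\frac\tau2+\frac{c^2}{36}\big[d(1-2v^2)-2v\big]\ge\frac\tau2-\frac{\tau^2}{12q}.
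\]
Thus $q^2W\ge q\tau\eta$, where $\eta=q/2-\tau/12\ge5/12-u/2$. We have $F+q\tau\eta>0$ and
\[
\eta^2\ge\frac56\eta-\frac{25}{144}\ge\frac16-\frac{5u}{12}.
\]
Since $\tau\ge\tau^2$ and $u-u^2/2\le F-1\le u$,
\begin{align*}
(F+q\tau\eta)^2-(2-q^2+q^2\tau)&=\Delta+q^2\tau(F-1)-\frac{q\tau^2F}6+q^2\tau^2\eta^2\\
&\ge\Delta+q\tau^2\Big[q\Big(u-\frac{u^2}2\Big)-\frac{1+u}6+q\Big(\frac16-\frac{5u}{12}\Big)\Big]\\
&=\Delta+q\tau^2\Big[\frac u4-\frac{13u^2}{12}+\frac{u^3}2\Big]\ \ge\ \Delta-\frac{13}{12}qu^2 .
\end{align*}
By \eqref{eq:delta}, $\Delta\ge\frac54qu^2$, so the last expression is non-negative. This proves \eqref{eq:goal} and the lemma.\hfill$\blacksquare$

\end{document}
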